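\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\poly}{poly}
\begin{document}

\title{Simulating Canonical Loop Quantum Gravity is BQP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum simulations of Loop Quantum Gravity (LQG) are motivated by the belief that spin-network dynamics is tractable for quantum computers and intractable for classical ones. We prove the corresponding completeness theorem for the canonical theory, with Thiemann's graph-preserving Hamiltonian in dust time. First, we give a quantum algorithm whose cost is polynomial in the size of the graph, the spin cutoff, the time and the logarithm of the inverse error. Second, we show that predicting whether one link acquires a nonzero area, or estimating one transition amplitude, is BQP-hard. Hardness holds in Lorentzian and Euclidean signature, for every Barbero-Immirzi parameter and every fixed nonzero cosmological constant, with or without a cutoff. The Hamiltonian is time independent and has no external controls. The computation is written entirely in an initial spin network with valence at most four and spins at most one.
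\end{abstract}

\maketitle

\section{Introduction}

The case for simulating LQG on quantum hardware rests on two expectations: that a quantum computer can follow the dynamics of spin networks efficiently, and that a classical computer cannot. The review \cite{Shah} records these as beliefs and surveys efforts with superconducting \cite{SC}, optical \cite{LOQC} and NMR \cite{NMR} qubits, which reach a few nodes or a single 4-simplex. Later work ran a spin-foam vertex on a photonic chip \cite{Chip} and gave circuits for larger spin-1/2 networks \cite{Ising}. For many vertices, the cost bound stated in Ref.~\cite{LOQC} is exponential. In the canonical theory, quantum algorithms have been proposed for prototype constraints \cite{Adiabatic}, and classical methods continue to improve for the volume of a node \cite{Sherif}.

The computational power of LQG was raised as a question by Aaronson \cite{Aaronson}. The closest rigorous results concern other theories. BQP-completeness is known for a scalar field driven by spacetime-dependent sources \cite{JKLP}, and for the Turaev-Viro invariant, which describes three-dimensional gravity \cite{AJKR}. We know of no such published result for the Hamiltonian of 3+1 dimensional LQG.

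In this article we prove that simulating this Hamiltonian is BQP-complete. It can therefore be done efficiently on a quantum computer, and cannot be done efficiently on a classical one unless $\mathrm{BPP}=\mathrm{BQP}$. We begin by fixing the kinematics and the dynamics.

\subsection{Spin Networks}

Let $\Gamma$ be a finite graph of bounded valence. A \emph{closed} link joins two distinct nodes. An \emph{open} link joins a node to the boundary of the region described. States are functions in $L^2(\mathrm{SU}(2)^{\rm links})$ that are gauge invariant at every node. The spin-network basis assigns a spin $j_e\geq0$ to each link, an intertwiner to each node and a magnetic index to each free end. The area of a link is proportional to $\sqrt{j_e(j_e+1)}$.

For a link $e$ oriented away from a node $v$, let $h_e$ be the spin-1/2 holonomy and $\vec J_e$ the flux at $v$, so that
\begin{equation}
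h_e\,\vec J_e\,h_e^{-1}=\vec J_e+\vec\sigma/2 .
\label{shift}
\end{equation}
Let $\epsilon(e,e',e'')\in\{0,\pm1\}$ be the orientation of three tangents at $v$. The volume \cite{AL} is $V=\sum_vV_v$, where
\begin{equation}
V_v=|Q_v|^{1/2},\quad
Q_v=\!\!\sum_{e<e'<e''}\!\!\epsilon(e,e',e'')\,\vec J_e\cdot(\vec J_{e'}\times\vec J_{e''}).
\end{equation}
A node is \emph{planar} if all its $\epsilon$ vanish. We use the standard fact that $V_v$ annihilates gauge-invariant trivalent nodes.

\subsection{Hamiltonian Evolution}

When dust serves as a clock, the Hamiltonian constraint with unit lapse generates physical time evolution \cite{Dust}. We use Thiemann's operator \cite{QSD} with the minimal-loop average of Giesel and Thiemann \cite{AQG}. Let $\mathcal L_{ee'}$ be the set of shortest cycles that leave $v$ along $e$ and return along $e'$. Write $\delta_eO=h_e[h_e^{-1},O]$ and $\Sym O=(O+O^\dagger)/2$. Then
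\begin{subequations}
\label{ham}
\begin{align}
E&=\sum\frac{\epsilon(e,e',e'')}{|\mathcal L_{ee'}|}\sum_{\alpha\in\mathcal L_{ee'}}
\Sym\, i\tr\!\big[(h_\alpha-h_\alpha^{-1})\,\delta_{e''}V_v\big],\\
K&=i[E,V],\\
T&=\sum\epsilon(e,e',e'')\Sym\, i\tr\!\big[\delta_eK\,\delta_{e'}K\,\delta_{e''}V_v\big],\\
H&=\kappa_EE+\kappa_TT+\lambda V .
\end{align}
\end{subequations}
The unlabelled sums run over nodes and ordered triples of links at the node. Pairs with $\mathcal L_{ee'}$ empty contribute nothing to $E$.

The couplings are fixed, efficiently computable real numbers. The constant $\kappa_E$ is nonzero, and $\lambda$ is proportional to the cosmological constant. In Lorentzian signature $\kappa_T$ contains the factor $1+\gamma^2$, where $\gamma$ is the Barbero-Immirzi parameter. In the self-dual Euclidean theory $\kappa_T=0$. Some authors include valence-dependent prefactors, which would change only constants below.

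The operator $H$ is symmetric on states of finite spin. We write $H_{\bar\jmath}$ for its compression to spins at most $\bar\jmath$. Two elementary properties will be needed.

First, by Eq.~(\ref{shift}), an open link enters $H$ only through its flux at the node. Its spin and free index are thus conserved, and nothing depends on that index.

Second, complex conjugation of wave functions reverses the fluxes and conjugates all holonomies by $i\sigma_y$. It therefore fixes $V$ and $K$, and reverses the sign of each term of $E$ and $T$.

\section{Quantum Simulations}

We prove two statements: a) qubit circuits simulate spin networks, and b) spin networks simulate qubit circuits. Throughout, BQP denotes the class of promise problems.

\begin{theorem}
\label{easy}
The evolution $e^{-itH_{\bar\jmath}}$ can be implemented within error $\varepsilon$ by an efficiently constructible circuit of size $\poly(|\Gamma|,\bar\jmath,t,\log(1/\varepsilon))$. Spin-network states can be prepared within the same bound.
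\end{theorem}

\begin{theorem}
\label{hard}
Fix $\kappa_E\neq0$, $\lambda\neq0$ and any $\kappa_T$. For every problem in BQP, a classical polynomial-time algorithm maps each instance to a graph of valence at most four, spin networks $\psi,\psi'$ with spins at most one, a link $e$, a polynomially bounded time $t$ and an inverse-polynomial number $\xi$, with the following properties. Let $\tilde H$ be $H_{\bar\jmath}$ for any $\bar\jmath\geq3$, or any self-adjoint extension of $H$, possibly on a larger space.

(i) The probability that $j_e\neq0$ in $e^{-it\tilde H}\psi$ is at least $1/20$ for yes-instances and at most $1/100$ for no-instances.

(ii) The amplitude $|\bra{\psi'}e^{-it\tilde H}\ket\psi|$ is at least $2\xi$ for yes-instances and at most $\xi$ for no-instances.
\end{theorem}

Hence both prediction problems for $H_{\bar\jmath}$ are BQP-complete when $\bar\jmath$, $t$ and $1/\xi$ are given in unary. Section~\ref{sA} proves Theorem~\ref{easy}. Section~\ref{sB} turns a circuit into a quantum walk on constrained bit strings, and Sec.~\ref{sC} realizes that walk with $H$. The letters $c$ and $C$ in estimates denote positive constants that depend at most on the couplings.

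\subsection{LQG with Qubit Circuits}
\label{sA}

A block encoding of $O$ with normalization $\mathcal N$ is a circuit whose block on the zero state of its ancillas is $O/\mathcal N$. We use the following results \cite{LC,GSLW}. Block encodings can be multiplied and linearly combined, and their normalizations then multiply and add. If $O$ is Hermitian and is encoded with error $\varepsilon/2t$, then $O(\mathcal Nt+\log(1/\varepsilon))$ calls implement $e^{-itO}$ within error $\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{easy}]
Store each link in the basis $\ket{j,m,n}$. Expand the commutators in Eq.~(\ref{ham}), keeping each average $\bar h_{ee'}=|\mathcal L_{ee'}|^{-1}\sum_\alpha h_\alpha$ as a single factor. This gives polynomially many terms. Each is a product of boundedly many factors $h_e^{\pm1}$, $\bar h_{ee'}$ and $V_v$, with at most three spinor traces.

A term contains at most twelve holonomy factors, and each changes a spin by at most $1/2$. Truncating every factor at spin $\bar\jmath+6$ therefore leaves $H_{\bar\jmath}$ unchanged.

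The truncated $h_e$ and $V_v$ act on spaces of dimension $\poly(\bar\jmath)$ and have norms at most $1$ and $O(\bar\jmath^{3/2})$. Their matrices and unitary dilations can be computed classically and synthesized within error $\varepsilon'$ at cost $\poly(\bar\jmath,\log(1/\varepsilon'))$. A spinor trace is $\tr O=2\bra\Phi O\otimes1\ket\Phi$, with $\Phi$ a Bell pair.

The set $\mathcal L_{ee'}$ may be exponentially large. However, breadth-first search gives the number of shortest completions of any partial loop. Choosing successive links with amplitudes equal to the square roots of the ratios of these numbers prepares the uniform superposition over $\mathcal L_{ee'}$. We apply the link holonomies along the recorded loop, with fresh dilation ancillas for each, and undo the preparation. This encodes $\bar h_{ee'}$ with normalization one.

Combining the factors and the projector on spins at most $\bar\jmath$ encodes $H_{\bar\jmath}$ with normalization $\poly(|\Gamma|,\bar\jmath)$, and the quoted simulation result applies. Finally, a spin network is a basis state of the spins and free indices times one intertwiner per node. Each intertwiner has dimension $\poly(\bar\jmath)$ and can be prepared directly.
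\end{proof}

\subsection{Qubit Circuits with Constrained Bits}
\label{sB}

Spin networks will supply only single-bit flips of uniform strength, restricted by a quadratic constraint. For integers $\rho\le m$ and $w_{pq}=w_{qp}\in\{0,1,2\}$, with $w_{pp}=0$, define
\begin{equation}
U(z)=\sum_{p<q}w_{pq}z_pz_q-\sum_pz_p+\rho,\quad z\in\{0,1\}^m.
\end{equation}
Let $S$ be the zero set of $U$, and let $A$ be the adjacency matrix of single-bit flips within $S$. Call $\{p,q\}$ a \emph{contact} of $z$ if $w_{pq}z_pz_q>0$.

\begin{proposition}
\label{walk}
From a BQP instance of sufficiently large size $s$, one can efficiently construct $U$, strings $z^{\rm in},z^{\rm out}\in S$, a bit $p_*$ and a time $\tau$ with $s\leq\tau\leq\poly(s)$, such that the following hold.

(a) Each string in $S$ has no contact (\emph{resting}) or one contact (\emph{moving}). Each flip within $S$ joins a resting string to a moving one. Also $\|A\|\leq\sqrt6$.

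(b) In $e^{-i\tau A}\ket{z^{\rm in}}$, the probability of $z_{p_*}=1$ is at least $0.06$ for yes-instances and $2^{-\Omega(s)}$ for no-instances.

(c) The amplitude of $z^{\rm out}$ in that state has modulus at least $c/\sqrt\tau$ for yes-instances and $2^{-\Omega(s)}$ for no-instances.
\end{proposition}

The proof combines known devices: Feynman's clock \cite{Feynman}, time-stamped registers \cite{MLM}, hopping through doubly occupied states \cite{BH}, a bit that stores the sign \cite{JW}, and a wave equation on the clock \cite{Babbush}.

\subsubsection{Encoding of the Circuit}

Hadamard gates and reversible three-bit classical gates suffice for BQP \cite{Shi}. Take such a circuit with error at most $2^{-s}$. Run it, copy the answer to a fresh qubit, and run it backwards. Next apply two Hadamard gates to each of $s$ extra \emph{guard} qubits. Finally, use classical gates to set a \emph{flag} to 1 exactly when the answer is 1 and all guards are 0, restoring the work bits. For a yes-instance, the final state is within $O(2^{-s/2})$ of a known basis state with flag 1. For a no-instance, the flag is 1 with probability at most $2^{-s}$.

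We run this circuit on $\rho$ registers. Each qubit has a memory register that holds a bit or is blank, and one further memory register is always blank. A processor register holds a sign, a spare bit and up to three data bits. A \emph{Hadamard step} on a bit $y$ leads to both values $y'$ and multiplies the sign by $(-1)^{yy'}$. Each round consists of two moves.
\begin{itemize}
\item The processor makes a Hadamard step on a data bit. Alternatively, it makes one on the spare bit while it idles, applies a classical gate, copies a bit from memory, or deletes a bit that memory also holds.
\item One memory register idles, erases the bit just copied, or writes the bit that the processor will delete next.
\end{itemize}
Qubits are loaded by copying and erasing, and stored by writing and deleting. The circuit takes $k$ rounds, with $s\leq k\leq\poly(s)$, and ends with all qubits stored. Put $\tau=k^3$ and add $10\tau$ idle rounds at each end. Move $i$ occurs at time $i-1/2$, and the circuit runs from time $0$ to time $2k$.

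A \emph{stage} of a register is a closed time interval between two of its consecutive moves, or between a move and an end of the run. Introduce one bit $z_p$ for each \emph{label}, meaning a register, a stage and a value of the register in that stage. Two distinct labels \emph{conflict} in any of these cases:
\begin{enumerate}
\item They belong to the same stage of one register.
\item Their stages are disjoint in time.
\item They belong to consecutive stages of one register, and their values are not related by the move. Here a newly copied or written bit may take either value.
\item They belong to overlapping processor and memory stages that hold the same qubit, and disagree on it.
\end{enumerate}
With $N_r$ the number of occupied labels of register $r$, put
\begin{equation}
U=\sum_r\tfrac12(N_r-1)(N_r-2)+\sum_{\rm conflicts}z_pz_q .
\end{equation}
This has the required form. It vanishes exactly when there is no conflict and every $N_r$ is 1 or 2.

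Pairwise intersecting intervals share a point, and only one register moves at a time. A string in $S$ is therefore of one of two kinds. If all $N_r=1$, it is resting and specifies an integer time, the sign, the spare bit and all qubit values. Otherwise exactly one $N_r$ equals 2. The string is then moving, and is the union of two resting strings related by one move. These two are its only neighbors in $S$.

Let $\mathcal G$ be the graph on resting strings whose edges are the moving strings. On resting strings, $A^2$ is the degree matrix of $\mathcal G$ plus its adjacency matrix. By the fourth conflict rule, a memory move is one-to-one and a processor move is two-to-two. Thus $\mathcal G$ has degree 3 away from the ends of the run and at most 3 at the ends, which proves (a).

Let $z^{\rm in}$ be the string at time 0 with sign $+$ and all bit values 0. Let $p_*$ be the label with value 1 in the last stage of the flag's memory register.

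\subsubsection{Motion of the Clock}

Reversing the sign is a symmetry of $A$ and of the event $z_{p_*}=1$. The initial state has weight $1/2$ in each of the even and odd sectors.

In the odd sector, the adjacency matrix of $\mathcal G$ between successive times is $\sqrt2$ times the intended unitary gate for a processor move, and the identity for a memory move. After conjugation by the gates, $A^2$ becomes a chain with diagonal 3 and alternating hoppings $\sqrt2$ and 1. The resting part of the evolved state is $\cos(\tau A)\ket{z^{\rm in}}$. Its odd component at each clock time is therefore a scalar times the state of the circuit at that time.

On the infinite chain, the scalar at time $2l$ is
\begin{equation}
f_l=\frac1{2\pi}\int_0^\pi\cos(l\theta)\,(\cos\tau\Omega_++\cos\tau\Omega_-)\,d\theta ,
\end{equation}
where $\Omega_\pm^2=3\pm(3+2\sqrt2\cos\theta)^{1/2}$. The finite and infinite chains give the same Taylor coefficients of $\cos(\tau A)\ket{z^{\rm in}}$ through order $20\tau$. Since $\|A\|\le\sqrt6$, the two vectors differ by $e^{-\Omega(\tau)}$ in norm.

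The functions $\Omega_\pm$ and $\Omega_+\pm\Omega_-$ are analytic and strictly monotone on $(0,\pi)$. Parseval's identity and the Riemann-Lebesgue lemma give $\sum_lf_l^2\to1/4$ as $\tau\to\infty$.

Moreover $|\Omega_\pm'|\geq c\sin\theta$, and $\Omega_\pm''$ is bounded. Remove intervals of length $1/k$ at both ends of the integral and integrate by parts once. For $|l|\leq k$ this gives $|f_l|\leq C(1/k+k^2/\tau)=O(1/k)$. Since $f_l=f_{-l}$,
\begin{equation}
\sum_{l>k}f_l^2=\tfrac18-o(1).
\label{escape}
\end{equation}
For a yes-instance, the odd sector alone thus contributes $1/16-o(1)$ to the probability of $z_{p_*}=1$.

Call a resting string \emph{flagged} if the flag has been computed and equals 1. We claim that, in the even sector, flagged strings carry at most a fraction $2^{-s}$ of the weight of $F(A^2)\ket{z^{\rm in}}$, for any function $F$.

In this sector the sign is forgotten, and a Hadamard step joins both old values to both new values. Choose any subset of the guards. Flip each chosen guard at all times after its first Hadamard step, and carry the flips through the classical gates that compute the flag. This is a graph automorphism fixing the initial vertex, so the vector is constant on the orbits of these maps. After the flag is computed, each orbit has $2^s$ elements. In the connected component of the initial vertex, at most one of them is flagged. This proves the claim.

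For a no-instance, the same bound holds in the odd sector by the choice of circuit. Now write
\begin{equation}
e^{-i\tau A}=\cos\tau A-iA\,\frac{\sin\tau A}{A}.
\end{equation}
Both $\cos\tau A$ and $\sin(\tau A)/A$ are functions of $A^2$, with norms at most $1$ and $\tau$. A string with $z_{p_*}=1$ is flagged or has only flagged neighbors. Its total probability is therefore $O(\tau^22^{-s})$, which completes (b).

By Eq.~(\ref{escape}), some $l>k$ within the run has $|f_l|\geq c/\sqrt\tau$. Such an $l$ can be found classically from the chain. Let $z^{\rm out}$ be the string at time $2l$ with sign $+$, spare bit 0 and the known accepting values. The spare bit has amplitude at least $1/\sqrt2$ to be 0, and $z^{\rm out}$ is flagged. The preceding bounds give (c) and prove Proposition~\ref{walk}.

\subsection{Constrained Bits with LQG}
\label{sC}

Each bit will be the state of a loop. The volume term imposes $U(z)=0$, and $E$ flips the bits. Since $\lambda$ is fixed, the flips must be made weak by the graph itself. We do this by hiding each useful loop among many others of the same length.

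\subsubsection{Meters and Drivers}

We use only two kinds of nonplanar node. A \emph{meter} has two closed links $f,f'$ with opposite tangents and two open links $d,d'$ of spin $1/2$, with $\epsilon(f,d,d')=1$. A \emph{driver} has two closed links $a,b$ and one open link $o$ of spin 1, with $\epsilon(a,b,o)=1$.

\begin{lemma}
\label{meter}
The operator $E$ has no term at a meter $w$. The volume $V_w$ commutes with the projector on the singlet of $d,d'$. In that singlet, $j_f=j_{f'}=j$ and $V_w=v_j\equiv[j(j+1)]^{1/4}$.
\end{lemma}

\begin{proof}
In a triple with $\epsilon\neq0$, every pair contains an open link and so lies on no loop. This proves the first statement.

We have $Q_w=(\vec J_f-\vec J_{f'})\cdot\vec N$ with $\vec N=\vec J_d\times\vec J_{d'}$. Exchanging $d$ and $d'$ reverses $Q_w$, so $Q_w^2$ preserves their singlet. The intertwiner in that channel is unique and hence an eigenvector of $Q_w^2$. In it, $\langle N^iN^k\rangle=\delta^{ik}/4$ and $(\vec J_f-\vec J_{f'})^2=4j(j+1)$. The eigenvalue is therefore $j(j+1)$.
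\end{proof}

For $j=1/2$ this is the intertwiner $\ket{0_s}$ of Refs.~\cite{Shah,SC}.

A loop $\alpha$ through a driver $u$ contributes to $E$, apart from the averaging weight, the operator
\begin{equation}
E_\alpha=\Sym\hat E_\alpha,\quad
\hat E_\alpha=2i\tr[(h_\alpha-h_\alpha^{-1})\,\delta_oV_u].
\end{equation}
General trivalent matrix elements were studied in Ref.~\cite{BDR}. We derive the one we need. Put $\chi_\alpha=\tr h_\alpha$ and $v_*=(3/16)^{1/4}$.

\begin{lemma}
\label{driver}
Let $\phi$ and $\phi'$ be gauge invariant, with $(j_a,j_b)=(\frac12,\frac12)$ and $(1,0)$ respectively. Then
\begin{equation}
\bra{\phi'}E_\alpha\ket\phi=-\tfrac43iv_*\bra{\phi'}\chi_\alpha\ket\phi .
\end{equation}
\end{lemma}

\begin{proof}
On both states $V_u=0$. Hence $\delta_oV_u$ acts as $|Q'|^{1/2}$, where $Q'=\vec J_a\cdot(\vec J_b\times\vec J')$ and $\vec J'=\vec J_o+\vec\sigma/2$. This vanishes on $\phi'$, since $j_b=0$.

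On $\phi$ tensored with a spinor, $\vec J_a+\vec J_b+\vec J'$ has spin $1/2$. If $\vec J'$ has spin $3/2$, then $a,b$ must form a triplet. Since $Q'$ is odd under their exchange, it vanishes there. If $\vec J'$ has spin $1/2$, then $Q'^2=3/16$, the value for three spins $1/2$ of total spin $1/2$. The projector on the second case is $(1-\vec J_o\cdot\vec\sigma)/3$.

Using $\vec J_o\phi=-(\vec J_a+\vec J_b)\phi$ and the tracelessness of $h_\alpha-h_\alpha^{-1}$, we obtain
\begin{align}
\hat E_\alpha\phi&=\tfrac43iv_*\tr(\sigma^kh_\alpha)(J_a^k+J_b^k)\phi\nonumber\\
&=\tfrac43iv_*[\vec J_b^{\,2}-\vec J_a^{\,2},\chi_\alpha]\phi .
\end{align}
The second line follows from $J_a^k\chi_\alpha=-J_b^k\chi_\alpha=-\frac12\tr(\sigma^kh_\alpha)$. The operator $\vec J_b^{\,2}-\vec J_a^{\,2}$ equals $0$ on $\phi$ and $-2$ on $\phi'$. Symmetrization supplies a factor $1/2$.
\end{proof}

\subsubsection{Construction of the Graph}

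Take $U$ from Proposition~\ref{walk}, an integer $\Delta\geq6m^2$ and a power of two $M\ge2$. All nodes other than meters and drivers are planar. Paths are subdivided by bivalent nodes, and no two nonplanar nodes are adjacent.

\emph{Working loops.} Bit $p$ has a driver $u_p$ and a \emph{working loop} $\alpha_p$ made of three paths. Path $\mathsf A_p$ starts with link $a$ and ends at a node $x_p$. Path $\mathsf Z_p$ runs from $x_p$ to a node $y_p$. Path $\mathsf B_p$ returns to $u_p$ and ends with link $b$. Each of $x_p,y_p$ has one open link of spin $1/2$.

\emph{Interactions.} The path $\mathsf Z_p$ consists of $m+1$ \emph{pieces}. Each has $D(m^2+p^2)$ links, where $D=4m+1$, and carries one meter. Number the joints between pieces from 1 to $m$. If $w_{pq}>0$, replace joint $q$ of $\mathsf Z_p$ and joint $p$ of $\mathsf Z_q$ by one \emph{shared stretch} of four links. Both paths traverse it in the same direction, and it carries $w_{pq}$ meters.

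\emph{Decoys.} Links $a$ and $b$ each end at the root of a complete binary tree with $M$ leaves. The working loop follows one branch of each tree. The remaining leaves are joined in pairs, one from each tree, by $M-1$ \emph{decoy paths}. Each decoy path carries $\Delta$ meters and closes a \emph{decoy loop} of the same length as $\alpha_p$.

\emph{Padding.} Outside the trees, $\mathsf A_p$ and $\mathsf B_p$ are each longer than all the paths $\mathsf Z_q$ together, and longer than $2\Delta+2$. Outside its tree, $\mathsf B_p$ carries
\begin{equation}
\mu_p=m-1+\sum_qw_{pq}
\end{equation}
meters.

The graph has valence at most four. Its greatest working-loop length is $L=\poly(m)+O(\Delta+\log M)$, and its size is $O(mML)$.

\begin{lemma}
\label{loops}
The minimal loops through $a,b$ at $u_p$ are exactly $\alpha_p$ and its $M-1$ decoy loops.
\end{lemma}

\begin{proof}
The trees and decoy paths of bit $p$ meet the rest of the graph only along $\alpha_p$. It therefore suffices to show that $\mathsf Z_p$ is the unique shortest route from $x_p$ to $y_p$ through that rest. A route using some $\mathsf A_q$ or $\mathsf B_q$ is too long by the padding.

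For the other routes, count the ends of $\mathsf Z_r$ as joints $0$ and $m+1$. Assign to joint $q$ of $\mathsf Z_r$ the height $(m^2-p^2)(r+q)+2prq$. This is symmetric in $r$ and $q$, so it is consistent at shared stretches. Across a piece of $\mathsf Z_r$ the height changes by
\begin{equation}
m^2+r^2-(r-p)^2>0 .
\end{equation}
Thus the length of a piece equals $D$ times its height change if $r=p$, and exceeds this by at least $D$ otherwise. A route that uses another path's piece is consequently longer than the pieces of $\mathsf Z_p$ by at least $D$. The shared stretches add at most $4m<D$ to $\mathsf Z_p$.
\end{proof}

By Lemmas~\ref{meter} and \ref{loops},
\begin{equation}
E=g\sum_\alpha E_\alpha,\qquad g=1/M,
\label{Esum}
\end{equation}
where the sum runs over all working and decoy loops.

\subsubsection{Code States and Their Transitions}

For $z\in\{0,1\}^m$, let $\ket z$ be the spin network with the spins of Table~\ref{tab}. A shared stretch has spin $1/2$ if $z_p\neq z_q$ and spin 0 otherwise. All other closed links have spin 0, all meters are in the singlet, and the free indices are fixed arbitrarily. These data determine $\ket z$ up to a phase.

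\begin{table}[h]
\caption{\label{tab}Spins along the working loop of bit $p$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\mathsf A_p$ & Pieces of $\mathsf Z_p$ & $\mathsf B_p$\\
\colrule
$z_p=0$ & $1/2$ & $0$ & $1/2$\\
$z_p=1$ & $1$ & $1/2$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

Write $v=v_{1/2}$. By Lemma~\ref{meter}, $\ket z$ is an eigenvector of $V$. As in the duality between gauge and Ising models \cite{Wegner}, its eigenvalue is quadratic in $z$:
\begin{align}
V(z)={}&v\sum_p[(m+1)z_p+\mu_p(1-z_p)]\nonumber\\
&+v\sum_{p<q}w_{pq}(z_p+z_q-2z_pz_q)\nonumber\\
={}&V_0-2vU(z).
\label{energy}
\end{align}
Here $V_0=v(\sum_p\mu_p+2\rho)\leq3m^2v$.

Let $P$ project on the \emph{code space} spanned by the $\ket z$ with $z\in S$. Then $(V-V_0)P=0$. Put $\eta=|\kappa_E|v_*/3$.

\begin{lemma}
\label{hop}
The phases of the code states can be chosen so that $\kappa_E\sum_pPE_{\alpha_p}P=\eta A$. The range of $(1-P)E_{\alpha_p}P$ lies in the spectral subspace $|V-V_0|\geq c/L^3$.
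\end{lemma}

\begin{proof}
The operator $E_{\alpha_p}$ changes each spin on $\alpha_p$ by $\pm1/2$ and leaves every meter in the singlet. The resulting spin networks have spins at most 1 at all meters. Their volume is $nv+n'v_1$ with integers $n\ge0$ and $0\leq n'\leq L$.

Suppose $n'>0$. Then $V-V_0=v(n''+n'\vartheta)$, with $n''$ an integer and $\vartheta^4=8/3$. The integer $3n''^4-8n'^4$ is nonzero. Factoring it gives $|n''+n'\vartheta|\geq c/n'^3$.

Suppose $n'=0$. Then the spins $0$ and $1/2$ have been exchanged on $\mathsf B_p$ and on every piece and shared stretch of $\mathsf Z_p$. The triangle conditions at $u_p$ and $x_p$ fix the spin on $\mathsf A_p$. The state is thus $\ket{z'}$, where $z'$ is $z$ with bit $p$ flipped. If $z'\notin S$, Eq.~(\ref{energy}) gives $|V-V_0|\geq2v$. This proves the second statement.

Now let $\varphi_p^0,\varphi_p^1$ be the normalized spin networks of loop $p$ alone, and let $\omega$ be the wave function of all the meter singlets. A matrix element of a Wilson loop is a product of factors $\sqrt{(2j+1)(2j'+1)}$, one for each path, and $6j$ symbols, one for each node. The three symbols here each have a zero entry, and
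\begin{equation}
|\bra{\varphi_p^1}\chi_{\alpha_p}\ket{\varphi_p^0}|
=2\sqrt6\cdot\frac1{\sqrt6}\cdot\frac12\cdot\frac12=\frac12 .
\end{equation}
Choose the phase of $\varphi_p^1$ so that $-i\kappa_E$ times this matrix element is positive.

Put $\Psi_z=\omega\prod_p\varphi_p^{z_p}$. For a resting string, the factors depend on disjoint sets of links, and we take $\ket z=\Psi_z$.

For a moving string with contact $\{p,q\}$, write $\varphi_p^1=\tr(hB)$ and $\varphi_q^1=\tr(hB')$, where $h$ is the holonomy of the shared stretch. The spin-0 part of their product is $\frac12\tr(B\,\mathrm{adj}\,B')$. Under the Haar measure of the other links, $B$ and $B'$ are independent and invariant under left and right multiplication. Each has mean squared Hilbert-Schmidt norm 2. The spin-0 part therefore has squared norm $\frac14\cdot\frac14\cdot2\cdot2=\frac14$. We take $\ket z$ to be twice the spin-0 part of $\Psi_z$, so that $\langle z|\Psi_z\rangle=1/2$.

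By Proposition~\ref{walk}(a), an allowed flip joins a resting $z$ to a moving $z'$ by setting one bit $p$ to 1. The components of $\chi_{\alpha_p}\varphi_p^0$ other than $\varphi_p^1$ have spin 1 on $\mathsf B_p$ and are orthogonal to $\ket{z'}$. Lemma~\ref{driver} gives
\begin{equation}
\kappa_E\bra{z'}E_{\alpha_p}\ket z=\tfrac43|\kappa_E|v_*\cdot\tfrac12\cdot\tfrac12=\eta .
\end{equation}
The reverse matrix element follows by symmetry.
\end{proof}

\subsubsection{Control of the Full Hamiltonian}

It remains to show that the decoys and the Lorentzian term do not disturb the walk. The latter has norm of order $g$, like the walk itself, so a norm bound alone is not enough.

\begin{proposition}
\label{full}
If $M\geq\Delta^2L^6$, $\tau\geq1$ and $t=\tau/(\eta g)$, then for every $\tilde H$ in Theorem~\ref{hard},
\begin{equation}
\big\|e^{-it(\tilde H-\lambda V_0)}P-e^{-i\tau A}P\big\|\leq Cm^2\tau/\Delta .
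\end{equation}
\end{proposition}

\begin{proof}
\emph{Structure of $T$.} By Eq.~(\ref{Esum}), $K=g\sum_\alpha K_\alpha$ with
\begin{equation}
K_\alpha=i\Big[E_\alpha,\sum_{w\in\alpha}V_w\Big].
\end{equation}
Only fluxes at nonplanar nodes of $\alpha$ occur in $K_\alpha$, and nonplanar nodes are never adjacent. For a link $e$ at a nonplanar node $w$, the operator $\delta_eK_\alpha$ therefore vanishes unless $w\in\alpha$. In that case it is obtained from the shift (\ref{shift}) at $w$ alone. It changes spins only on $\alpha$, each by $\pm1/2$. Consequently
\begin{equation}
T=g^2\sum_w\sum_{\alpha,\beta\ni w}T_{w,\alpha\beta},
\label{Tsum}
\end{equation}
where $T_{w,\alpha\beta}$ is symmetric and gauge invariant. It changes only spins and intertwiners on $\alpha\cup\beta$. A driver lies on $M$ loops. A meter lies on one decoy loop or on at most two working loops.

\emph{Norm bounds.} Mark one link on each decoy path, and call the path \emph{odd} if that link has half-integer spin. For $r\le4$, let $\mathcal K_r$ be the space with all spins at most $1+r/2$ and at most $r$ odd paths. The code space lies in $\mathcal K_0$. The operators $E_\alpha$ and $\delta_eK_\alpha$ map $\mathcal K_r$ to $\mathcal K_{r+1}$, with norms at most $C$ and $CL$.

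Consider a sum of such operators over the decoy loops of one driver. Each term changes the parity of its own path only. Decompose states by their set of odd paths. The part of the sum that enlarges this set has at most $M$ nonzero blocks in each column and $r+1$ in each row. The part that shrinks it has at most $r$ in each column and $M$ in each row. By Schur's test, the sum has norm at most $C\sqrt M$ times the largest norm of a term.

It follows that $\|E\|\leq Cm\sqrt g$ on $\mathcal K_2$, and that $\|\delta_eK\|\leq CL\sqrt g$ on $\mathcal K_3$ at a driver. Each driver contributes at most $CL^2g$ to $T$. Each of the at most $mML$ meters contributes at most $CL^2g^2$. With $W=\kappa_EE+\kappa_TT$ and $L^3\sqrt g\leq1/\Delta$, we obtain on $\mathcal K_2$
\begin{equation}
\|T\|\leq CmL^3g,\qquad\|W\|\leq Cm\sqrt g .
\label{norms}
\end{equation}

\emph{Action on the code space.} We split $WP$ into five parts.

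(1) The working loops in $E$ give $h\equiv\eta gA$ on the code space, plus a leakage term $Y_1$. By Lemma~\ref{hop}, $\|Y_1\|\leq Cmg$, and $|V-V_0|\geq c/L^3$ on its range.

(2) The decoy loops in $E$ give a term $Y_2$ with $\|Y_2\|\leq Cm\sqrt g$. Each resulting state has spin $1/2$ along a whole decoy path, whose meters remain in the singlet. Hence $V\geq\Delta v$, and $V-V_0\geq\Delta v/2$.

(3) The terms of Eq.~(\ref{Tsum}) with $\alpha\neq\beta$ and at least one decoy give a term $Y_3$. They occur only at drivers, and they are exactly the part of $\kappa_TTP$ with an odd path. Thus $\|Y_3\|\leq CmL^3g$. The odd path has been flipped once, and Lemma~\ref{meter} keeps its meters in the singlet. Again $V-V_0\geq\Delta v/2$.

(4) The terms with two working loops have total norm at most $CmL^3g^2$.

(5) The remaining terms have $\alpha=\beta$ equal to a decoy. Put $T_\alpha=\sum_{w\in\alpha}T_{w,\alpha\alpha}$, so that $\|T_\alpha P\|\leq CL^3$. Let $\Pi_\alpha$ project on spin 0 along the whole decoy path. We claim that $\Pi_\alpha T_\alpha P=0$.

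If the path has spin 0, gauge invariance restores the original spins in both trees and on $a,b$. All nodes on $\alpha$ then have unique intertwiners. Hence $\Pi_\alpha T_\alpha\ket z$ is $\ket z$ times the real number $\bra zT_\alpha\ket z$. Complex conjugation reverses $T_\alpha$. It preserves $\ket z$ up to a phase and a change of free indices, on which nothing depends. The number therefore equals its own negative, which proves the claim.

So $T_\alpha P$ excites decoy path $\alpha$ and no other. The ranges for different $\alpha$ are orthogonal, and part (5) has norm at most $C\sqrt{mM}L^3g^2$.

Altogether $WP=h+Y+R$, where $Y=Y_1+Y_2+Y_3$ and $R$ collects parts (4) and (5). We have
\begin{equation}
\|R\|\leq CmL^3g^{3/2}\leq Cmg/\Delta .
\end{equation}

\emph{Comparison of the evolutions.} We remove $Y$ by a first-order Schrieffer-Wolff correction. The gaps above allow us to define $X=[\lambda(V-V_0)]^{-1}Y$. Its range lies in $\mathcal K_2$, and
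\begin{equation}
\|X\|\leq C\Big(mL^3g+\frac{m\sqrt g}\Delta\Big)\leq\frac{Cm\sqrt g}{\Delta}.
\end{equation}
By construction,
\begin{equation}
(H-\lambda V_0)(P-X)-(P-X)h=Xh+R-WX .
\label{inter}
\end{equation}
Every vector here has spins at most 3, so the identity also holds with $\tilde H$ in place of $H$. By Eq.~(\ref{norms}) and $\|h\|\leq Cg$, the right side has norm at most $Cm^2g/\Delta$. Duhamel's formula bounds the error in the proposition by $2\|X\|+Cm^2gt/\Delta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Pad the instance so that $s$ is sufficiently large, and apply Proposition~\ref{walk}. Choose $\Delta=m^2\tau^2$, and let $M$ be the least power of two with $M\geq\Delta^2L^6$. Since $L$ depends only logarithmically on $M$, the number $M$, the size of the graph and $t=\tau M/\eta$ are all polynomial in $s$.

Take $\psi=\ket{z^{\rm in}}$ and $\psi'=\ket{z^{\rm out}}$, and let $e$ be a link in a piece of $\mathsf Z_{p_*}$. On the code space, $j_e\neq0$ exactly when $z_{p_*}=1$. By Proposition~\ref{full}, the true evolution agrees with the walk up to a global phase and an error $O(1/\tau)$. Rounding $t$ to an integer adds only $O(g)$. Parts (b) and (c) of Proposition~\ref{walk} now give (i) and (ii), with $\xi$ a small constant times $1/\sqrt\tau$.
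\end{proof}

\section{Discussion}

The usual argument for the difficulty of LQG counts the dimension of its Hilbert space. Dimension alone does not imply difficulty, as free fermions show. Theorem~\ref{hard} replaces that argument by a reduction. The lapse is one, the couplings are fixed, and no matter is present besides the dust that defines time. In particular, there is no analogue of the time-dependent sources used for scalar fields in Ref.~\cite{JKLP}. The hard instances also stay close to a sector of small spins, so the theorem does not depend on a cutoff or on a choice of self-adjoint extension.

On the algorithmic side, the proposals reviewed in Ref.~\cite{Shah} rely on non-unitary projectors, postselected gates or tomography of single tetrahedra. Theorem~\ref{easy} evolves the whole network coherently at polynomial cost, including the Lorentzian term and spins above $1/2$.

The results have definite limits. They concern the graph-preserving Hamiltonian (\ref{ham}). They do not cover spin-foam amplitudes, graph-changing constraints, or dust Hamiltonians that take the absolute value of the constraint at each node \cite{HL}. Theorem~\ref{easy} does not bound the error of the cutoff for general initial states. Theorem~\ref{hard} is a worst-case statement, and its graphs have open links, bivalent nodes and long loops. Its proof uses both $\lambda\neq0$ and the average over minimal loops. Hardness on the cubic lattice, for semiclassical states, or at zero cosmological constant is not established here. The polynomial overheads are large, and we have not optimized them.

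\section{Conclusion}

We have determined the complexity of real-time evolution in graph-preserving canonical LQG with a nonzero cosmological constant. With a spin cutoff, predicting an area or a transition amplitude is BQP-complete, and without one it remains BQP-hard. An efficient general-purpose classical simulator for this theory would therefore simulate every quantum computer efficiently. Extending the result to regular lattices, and controlling the cutoff for general states, are the natural next steps.

\end{document}
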